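\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}
\calclayout
\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem*{theoremmain*}{Theorem \ref{mainthm}}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Tan}{\mathbf{T}}
\newcommand{\covac}{|0\rangle^\vee}

\begin{document}

\title{Cohomological Hall algebras, vertex algebras and framings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quiver or a smooth proper curve, the cohomological Hall product and
Joyce's vertex coproduct form a braided vertex bialgebra. Latyntsev proved this
by extending abelian localisation to singular derived stacks. We give a short
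proof which needs only classical localisation, for $\Gm$ acting on smooth
varieties of framed objects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} Let $\mathcal{A}$ be the category of finite dimensional
representations of a finite quiver, or of coherent sheaves on a smooth proper
connected curve $C$. Let $X$ be its moduli stack. Two objects can be combined by
an extension or by a direct sum, and each way gives an operation on cohomology:
\begin{align*}
\text{extensions}\ &\rightsquigarrow\ \
  m:\HH^\cdot(X)\otimes\HH^\cdot(X)\longrightarrow\HH^\cdot(X),\\
\text{direct sums}\ &\rightsquigarrow\ \
  Y^\vee:\HH^\cdot(X)\longrightarrow\HH^\cdot(X\times X)((z^{-1})).
\end{align*}
These are the \textit{cohomological Hall algebra} (CoHA) product of Kontsevich
and Soibelman \cite{KS} and the \textit{vertex coproduct} of Joyce \cite{J}. The
second comes with a Yang-Baxter operator $S(z)$.

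\subsubsection{} We give a new proof of the main result of Latyntsev's paper
\cite[Theorem 10.4.1]{La}.

\begin{theoremmain*}
The operations $m$, $Y^\vee$ and $S(z)$ make $\HH^\cdot(X)$ a braided super
vertex bialgebra. In particular,
$$Y^\vee\circ m\ =\ (m\otimes m)\circ S_{23}(z)\,\sigma_{23}\circ
(Y^\vee\otimes Y^\vee).$$
\end{theoremmain*}

For a curve the right side involves infinite sums. The proof also shows that
they are finite in each power of $z$.

\subsubsection{} The ground field is algebraically closed. Cohomology means
$\ell$-adic cohomology or, over $\mathbf{C}$, rational singular or de Rham
cohomology. Appendix \ref{spaces} lists the properties we use.

\subsection{Example: $\mathcal{A}=\mathrm{Vect}$} The product of two classes
$a,b\in\HH^\cdot(\mathrm{BGL}_1)$ is the symmetric polynomial
$$m(a\otimes b)\ =\ \frac{a(x_1)b(x_2)-b(x_1)a(x_2)}{x_2-x_1}
\ \in\ \HH^\cdot(\mathrm{BGL}_2).$$
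The $(1,1)$ component of $Y^\vee$ takes $h(x_1,x_2)$ to
$(x_2-x_1-z)\,h(x_1+z,x_2)$, so it takes this product to
$$a(x_1+z)\,b(x_2)\ -\ b(x_1+z)\,a(x_2).$$
There is one term for each torus fixed line in the plane, and the minus sign is
$S(z)$.

\subsection{Abelian localisation} The product $m$ pushes forward along the map
$p:\Ext\to X$ taking a short exact sequence to its middle term. The coproduct
pulls back along $\oplus:X^2\to X$. So the problem is to move $\oplus^*$ past
$p_*$.

In \cite{La} this is done by localising on the fibre product $\Ext\times_XX^2$,
which in general is a singular derived stack. Sections 5 to 8 of that paper build
the necessary theory: bivariant Euler classes, torsion results for the
equivariant cohomology of stacks, specialisation to the normal complex, and an
integration formula for virtual classes.

\subsubsection{} We never form this fibre product. Instead we approximate $X$ by
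smooth varieties $M(W)$, which parametrise objects \textit{framed} by a large
vector space $W$. For $\mathrm{Vect}$ these are Grassmannians. On framed objects
the direct sum map factors as
$$M(W)\times M(W)\ =\ M(W\oplus W)^{\Gm}\ \hookrightarrow\ M(W\oplus W)
\ \longrightarrow\ X.$$
The second arrow is smooth. Hence $p_*$ commutes with pullback along it, and the
pullback of $\Ext$ is again a smooth variety. The first arrow is the inclusion of
a fixed locus, so classical localisation moves $p_*$ past it. Finally, any
nonzero class on $X^2$ is seen on some $M(W)^2$.

\subsection{History} The idea of localising onto direct sums of exact sequences
is from \cite{La}, where the use of localisation is credited to Joyce. So are the
formula in Proposition \ref{exchange} and the cancellation of Euler classes which
deduces the theorem from it. Our contribution is the proof of that formula.

Its ingredients are old. Proposition \ref{loc} is the localisation theorem
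\cite{AB} in the functorial form used in \cite{LLY}. It is also recorded in
\cite[section 8.9]{La}, but is not used for the main theorem there. Approximating
stacks by varieties goes back to \cite{To,EG}, and framed quiver moduli serve
this purpose in \cite{DaM}. The product structure of the fixed locus of a framing
torus is familiar for Quot schemes \cite{Bi} and quiver varieties \cite{Na}.

\subsubsection{} For quivers alone, the theorem can also be read off from the
shuffle formula of \cite{KS}. Compatibility results for quivers appear in
\cite{Da,DoM,Liu,JKL}, including versions with potential and in K theory. For
torsion sheaves on a curve there is a shuffle formula in \cite{JL}. Bu and
Hennecart \cite{BH} prove a Mackey formula for sheaves on smooth stacks, under a
quasicompactness assumption which excludes the stack of all coherent sheaves on a
curve. For that stack, the only earlier route to the theorem we know is virtual
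localisation, whose general theory is developed in \cite{AKLPR1,AKLPR2}.

\subsection{Summary of sections} \textbf{Sections \ref{coha} and \ref{va}} fix
the definitions. \textbf{Section \ref{abloc}} recalls localisation on smooth
varieties, with its proof. \textbf{Section \ref{framed}} introduces the framed
moduli spaces, and \textbf{section \ref{mainsect}} proves the theorem.

\section{Cohomological Hall algebras}\label{coha}

\subsection{} Write $X=\coprod X_\gamma$, where the \textit{class} $\gamma$ of an
object is its dimension vector, or its rank and degree. The stack $X_0$ is a
point, and $\alpha+\beta=0$ forces $\alpha=\beta=0$.

For families of objects $E,F$ over some base, let $\theta(E,F)$ be the perfect
complex on the base with fibres $\mathrm{RHom}(E,F)$. Its K theory class is
additive on short exact sequences in each variable. Its rank is the Euler form
$\chi$.

\subsection{} Let $\Ext=\coprod\Ext_{\alpha,\beta}$ be the stack of exact
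sequences $0\to A\to E\to B\to0$, where $A$ has class $\alpha$ and $B$ has class
$\beta$. It has maps
$$X\times X\ \stackrel{q}{\longleftarrow}\ \Ext\ \stackrel{p}{\longrightarrow}\ X,
\qquad q=(A,B),\quad p=E.$$
We use the standard facts behind the definition of the CoHA. See
\cite[section 2]{KS} for quivers, and \cite[section 3]{GHS} and
\cite[section 2.2]{HL} for curves.
\begin{itemize}
\item $X$ is a smooth Artin stack, with tangent complex $\theta(E,E)[1]$.
\item $q$ is smooth, with relative tangent complex $\theta(B,A)[1]$.
\item $p:\Ext_{\alpha,\beta}\to X_{\alpha+\beta}$ is representable and
projective, being a relative quiver Grassmannian or Quot scheme.
\end{itemize}
Thus $\Ext$ is smooth, and
\begin{equation}\label{tangent}
\begin{aligned}
{}[\Tan_{\Ext}]-p^*[\Tan_X]
\ &=\ [\theta(E,E)]-[\theta(A,A)]-[\theta(B,B)]-[\theta(B,A)]\\
&=\ [\theta(A,B)].
\end{aligned}
\end{equation}
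In particular $p$ has relative dimension $\chi(\alpha,\beta)$.

The \textbf{CoHA product} on $\HH^\cdot(X)=\bigoplus_\gamma\HH^\cdot(X_\gamma)$
is $m=p_*q^*$. It is associative, with unit $1\in\HH^0(X_0)$ (\cite{KS,SS}).

\section{Vertex coalgebras}\label{va}

\subsection{Euler classes} Put $\T=\Gm$. Let $L$ be the tautological line bundle
on $\BT$, and $z=c_1(L)$. For a perfect complex $\xi$ on a stack $Z$, set
$$e_\pm(\xi)\ =\ \sum_{i\ge0}(\pm z)^{\mathrm{rk}\,\xi-i}\,c_i(\xi)
\ \in\ \HH^\cdot(Z)((z^{-1})).$$
This is a central unit, and $e_\pm$ takes sums of K theory classes to products.
If $\xi$ is a vector bundle, $e_\pm(\xi)$ is the Euler class of
$L^{\pm1}\otimes\xi$. We abbreviate $e_\pm(\theta(E,F))$ to $e_\pm(E,F)$.

\subsection{Joyce's construction} Consider the map
$$\oplus_z\ :\ \BT\times X\times X\ \longrightarrow\ X,\qquad
(L,E_1,E_2)\ \longmapsto\ LE_1\oplus E_2,$$
where $LE_1=L\otimes E_1$. The same formula, applied to exact sequences, defines
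a map $\oplus_z:\BT\times\Ext\times\Ext\to\Ext$. The \textbf{vertex coproduct}
and \textbf{Yang-Baxter operator} are
$$Y^\vee(a)\ =\ e_-(E_1,E_2)\cdot\oplus_z^*a,\qquad
S(z)\ =\ \frac{e_-(E_1,E_2)}{e_+(E_2,E_1)}.$$
Here $S(z)$ acts by cup product, and $Y^\vee(a)$ has a component in
$\HH^\cdot(X_{\gamma_1}\times X_{\gamma_2})((z^{-1}))$ for each pair
$\gamma_1,\gamma_2$. The covacuum $\covac$ is restriction to $X_0$.

Joyce \cite{J} shows that these formulas define a braided vertex coalgebra. As in
\cite{La}, this structure and the CoHA are the given data of the theorem. Our
argument uses only their defining formulas.

\subsection{Bialgebras} Let $\sigma$ be the swap on
$\HH^\cdot(X)\otimes\HH^\cdot(X)$, with the Koszul sign. It is pullback along the
swap of $X\times X$. Following \cite[section 3.6]{La}, the two structures form a
\textbf{braided super vertex bialgebra} if
\begin{equation}\label{bialg}
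Y^\vee\big(m(a\otimes b)\big)\ =\ (m\otimes m)
\Big(S_{23}(z)\,\sigma_{23}\big(Y^\vee(a)\otimes Y^\vee(b)\big)\Big)
\end{equation}
for all $a\in\HH^\cdot(X_\alpha)$ and $b\in\HH^\cdot(X_\beta)$, and
\begin{equation}\label{units}
Y^\vee(1)=1\otimes1,\qquad \covac\circ m=\covac\otimes\covac,\qquad \covac(1)=1.
\end{equation}

\subsubsection{} Fix $\gamma_1,\gamma_2$ with $\gamma_1+\gamma_2=\alpha+\beta$.
The $(\gamma_1,\gamma_2)$ component of the right side of (\ref{bialg}) is a sum
over the set
$$I\ =\ \{(\alpha_1,\beta_1,\alpha_2,\beta_2)\ :\ \alpha_1+\alpha_2=\alpha,\ \
\beta_1+\beta_2=\beta,\ \ \alpha_i+\beta_i=\gamma_i\}.$$
For a curve $I$ can be infinite. We say that a sum of Laurent series
\textit{converges} if each power of $z$ occurs in only finitely many summands.

\section{Abelian localisation}\label{abloc}

\subsection{} Varieties are quasiprojective, and may be disconnected or empty.
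If $\T$ acts on a smooth variety $M$, the fixed scheme $M^\T$ is smooth, and its
normal bundle $N_M$ is the part of $\Tan_M|_{M^\T}$ of nonzero weight \cite{Iv}.

On each component of $M^\T$, the Euler class of a bundle with nonzero weights is
a nonzero multiple of a power of $z$, plus a nilpotent. So it is a unit in
$\HH^\cdot(M^\T)[z^{\pm1}]$, and the Euler class $e$ extends multiplicatively to
differences of such bundles.

\begin{prop}\label{loc}
Let $f:P\to M$ be a proper $\T$ equivariant map of smooth varieties, and
$\overline f:P^\T\to M^\T$ its restriction. Let $\xi$ be the part of
$([\Tan_P]-f^*[\Tan_M])|_{P^\T}$ of nonzero weight. Then for
$u\in\HH^\cdot_\T(P)$,
$$(f_*u)|_{M^\T}\ =\ \overline f_*\left(\frac{u|_{P^\T}}{e(\xi)}\right)
\qquad\text{in }\ \HH^\cdot(M^\T)[z^{\pm1}].$$
\end{prop}

\begin{proof}
A smooth variety with a torus action is covered by invariant affine opens
\cite{Su}. On each, the fixed locus is cut out by the functions of nonzero
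weight. So $P\setminus P^\T$ is covered by finitely many invariant opens, each
carrying an invertible function of nonzero weight. Such a function trivialises a
nonzero power of $L$, so $z$ vanishes on each open. By Mayer-Vietoris, $z$ is
nilpotent in $\HH^\cdot_\T(P\setminus P^\T)$.

Let $i:M^\T\to M$ and $j:P^\T\to P$ be the inclusions, and invert $z$. The Gysin
sequence now gives $u=j_*v$ for some $v$. Applying $j^*$ shows
$v=j^*u/e(N_P)$. Therefore
$$i^*f_*u\ =\ i^*i_*\overline f_*v\ =\ e(N_M)\cdot
\overline f_*\left(\frac{j^*u}{e(N_P)}\right).$$
Since $\xi=[N_P]-\overline f^*[N_M]$, the projection formula finishes the proof.
\end{proof}

\section{Framed moduli spaces}\label{framed}

\subsection{} We choose an open substack $U\subseteq X$ and finitely many vector
bundles $V_i$ on it.
\begin{itemize}
\item For a quiver, take $U=X$, and let $V_i(E)$ be the vector space at the
vertex $i$.
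\item For a curve, fix a very ample $\mathcal{O}(1)$ and choose an integer $n$.
Let $U$ be the locus where $\HH^1(C,E(n-1))=0$. On it $E(n)$ is globally
generated and has no $\HH^1$ (\cite[Lemma 1.7.2]{HL}). Take the single bundle
$V_1(E)=\HH^0(C,E(n))$.
\end{itemize}
In both cases the $V_i$ are additive, and a direct sum lies in $U$ exactly when
both summands do. For a quiver, ignore all mention of $n$ below.

Let $W$ be a finite dimensional vector space. A \textbf{framing} of $E\in U$ is a
collection of surjections $W\to V_i(E)$. Let $M(W)=\coprod M_\gamma(W)$ be the
stack of framed objects, and put
$$P(W)\ =\ M(W)\times_X\Ext\ =\ \coprod P_{\alpha,\beta}(W).$$
This classifies a framed object $E$ with an arbitrary subobject $A$.

\begin{lem}\label{smooth}
The map $M(W)\to X$ is smooth. The map
$P_{\alpha,\beta}(W)\to M_{\alpha+\beta}(W)$ is a projective map of smooth
varieties.
\end{lem}

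\begin{proof}
The stack $M(W)$ is open in the vector bundle $\bigoplus_i\mathrm{Hom}(W,V_i)$
over $U$. So it is smooth over $X$, and $P(W)$ is smooth over $\Ext$. Hence both
are smooth.

For a quiver, $M_\gamma(W)$ is the total space of
$\bigoplus_{i\to j}\mathrm{Hom}(V_i,V_j)$ over a product of Grassmannians of
quotients of $W$. For a curve, it is the open subscheme of the Quot scheme of
quotients $W\otimes\mathcal{O}(-n)\to E$ of class $\gamma$ on which $E\in U$ and
$W\to V_1(E)$ is onto. So it is a variety, and $P_{\alpha,\beta}(W)$ is
projective over $M_{\alpha+\beta}(W)$ because $p$ is projective.
\end{proof}

\subsection{Approximation} Framed objects detect all of the cohomology.

\begin{lem}\label{detect}
Given $\gamma_1,\gamma_2$ and $j$, there are $n$ and $W$ for which the pullback
$$\HH^j(X_{\gamma_1}\times X_{\gamma_2})\ \longrightarrow\
\HH^j\big(M_{\gamma_1}(W)\times M_{\gamma_2}(W)\big)$$
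is injective.
\end{lem}

\begin{proof}
We get $M_\gamma(W)$ from $X_\gamma$ by removing $X_\gamma\setminus U$, passing
to a vector bundle, and removing the locus where some $W\to V_i$ is not onto. By
appendix \ref{spaces}, it suffices to give both removed loci codimension greater
than $j/2$. Once $n$ is fixed, the second has codimension at least
$\dim W-\max_i\mathrm{rk}\,V_i$, so we can take $W$ large.

The first locus is empty for a quiver. For a curve of genus $g$, let
$\gamma=(r,d)$, and let $E$ be a geometric generic point of a component of
$X_\gamma\setminus U$. Serre duality gives a nonzero map $E\to\omega_C(1-n)$. Its
image is a line bundle, of class $\lambda=(1,l)$ with
$$l\ \le\ 2g-2-(n-1)\deg\mathcal{O}(1).$$
So $r\ge1$, and the component lies in the image of the projective map
$\Ext_{\gamma-\lambda,\lambda}\to X_\gamma$. By (\ref{tangent}) and Riemann-Roch,
its codimension is at least
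$$-\chi(\gamma-\lambda,\lambda)\ =\ d-rl+(r-1)(g-1).$$
By the bound on $l$, this tends to infinity with $n$.
\end{proof}

\subsection{Fixed loci} Let $\T$ act on $W\oplus W$ with weight one on the first
summand and weight zero on the second. It then acts on $M(W\oplus W)$ and
$P(W\oplus W)$ by changing the framing. The quotient stack $M(W\oplus W)/\T$
classifies a line bundle $L$, an object $E\in U$, and surjections
$LW\oplus W\to V_i(E)$. It is open in a vector bundle over $\BT\times U$, so it
too is smooth over $X$.

\begin{lem}\label{fixed}
Direct sum gives isomorphisms
$$M(W)\times M(W)\ \simeq\ M(W\oplus W)^\T,\qquad
P(W)\times P(W)\ \simeq\ P(W\oplus W)^\T.$$
On these fixed loci the universal objects are, equivariantly,
$$E=LE_1\oplus E_2,\qquad A=LA_1\oplus A_2,\qquad B=LB_1\oplus B_2.$$
\end{lem}

\begin{proof}
We work with families over any base. A framed object $E$ is generated by its
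framing. So it is fixed exactly when the action on $W\oplus W$ descends to an
action on $E$, which is then unique and has only the weights one and zero. Such
an action is a decomposition $E=E_1\oplus E_2$ for which the framing is a direct
sum of maps $W\to V_i(E_1)$ and $W\to V_i(E_2)$. Flatness, membership of $U$ and
surjectivity each hold for a direct sum exactly when they hold for both summands.
This gives the first isomorphism.

A point of $P(W\oplus W)$ is fixed exactly when, in addition, $A\subseteq E$ is
invariant. This means that $A=A_1\oplus A_2$ with $A_1\subseteq E_1$ and
$A_2\subseteq E_2$, which gives the second.
\end{proof}

\section{The main theorem}\label{mainsect}

\subsection{} We can now move $\oplus_z^*$ past $p_*$. Write
$0\to A_i\to E_i\to B_i\to0$, for $i=1,2$, for the universal sequences on
$\Ext\times\Ext$. Each element of $I$ labels a piece
$\Ext_{\alpha_1,\beta_1}\times\Ext_{\alpha_2,\beta_2}$ of this stack.

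\begin{prop}\label{exchange}
For $u\in\HH^\cdot(\Ext_{\alpha,\beta})$ we have
\begin{equation}\label{exch}
\oplus_z^*\,p_*u\ =\ \sum_I\ (p\times p)_*
\left(\frac{\oplus_z^*u}{e_-(A_1,B_2)\,e_+(A_2,B_1)}\right)
\end{equation}
in $\HH^\cdot(X_{\gamma_1}\times X_{\gamma_2})((z^{-1}))$, and the sum converges.
\end{prop}

\begin{proof}
Take $u$ homogeneous and give $z$ degree two. In each summand the pushforward
lowers degree by $2\chi(\alpha_1,\beta_1)+2\chi(\alpha_2,\beta_2)$, and the
denominator has degree $2\chi(\alpha_1,\beta_2)+2\chi(\alpha_2,\beta_1)$. So
every summand, like the left side, has degree $\deg u-2\chi(\alpha,\beta)$. The
coefficients of a given power of $z$ therefore all lie in one group
$\HH^j(X_{\gamma_1}\times X_{\gamma_2})$. By Lemma \ref{detect}, it suffices to
prove the following for every $n$ and $W$: after pulling back to
$$F\ =\ M_{\gamma_1}(W)\times M_{\gamma_2}(W),$$
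all but finitely many summands vanish and (\ref{exch}) holds.

Put $M=M_{\alpha+\beta}(W\oplus W)$ and $P=P_{\alpha,\beta}(W\oplus W)$. By Lemma
\ref{smooth}, the map $f:P\to M$ is as in Proposition \ref{loc}. By Lemma
\ref{fixed}, $F$ is open and closed in $M^\T$, and the part of $P^\T$ above it is
$$G\ =\ \coprod_I\ P_{\alpha_1,\beta_1}(W)\times P_{\alpha_2,\beta_2}(W).$$
Only finitely many of these pieces are nonempty, since $P$ is a variety. We have
two Cartesian squares with smooth horizontal arrows:
\begin{center}
\begin{tikzcd}
P/\T\arrow[r]\arrow[d,"f",swap]&\Ext_{\alpha,\beta}\arrow[d,"p"]&
G\arrow[r]\arrow[d,"\overline f",swap]&
\coprod_I\Ext_{\alpha_1,\beta_1}\times\Ext_{\alpha_2,\beta_2}
\arrow[d,"p\times p"]\\
M/\T\arrow[r]&X_{\alpha+\beta}&F\arrow[r]&X_{\gamma_1}\times X_{\gamma_2}
\end{tikzcd}
\end{center}
The first square and (\ref{tangent}) give $[\Tan_P]-f^*[\Tan_M]=[\theta(A,B)]$
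equivariantly. By Lemma \ref{fixed}, the restriction of $\theta(A,B)$ to $G$ is
$$\theta(A_1,B_1)\ \oplus\ \theta(A_2,B_2)\ \oplus\ L^{-1}\theta(A_1,B_2)
\ \oplus\ L\,\theta(A_2,B_1).$$
The last two terms are the part of nonzero weight. Let $\widetilde u$ be the
pullback of $u$ to $P/\T$. Then Proposition \ref{loc} says
\begin{equation}\label{onF}
(f_*\widetilde u)|_F\ =\ \overline f_*
\left(\frac{\widetilde u|_G}{e_-(A_1,B_2)\,e_+(A_2,B_1)}\right).
\end{equation}

By base change in the first square, $f_*\widetilde u$ is the pullback of $p_*u$.
The formulas for $E,A,B$ in Lemma \ref{fixed} then show that
$(f_*\widetilde u)|_F$ is the pullback of $\oplus_z^*p_*u$, and that
$\widetilde u|_G$ is the pullback of $\oplus_z^*u$. By base change in the second
square, each summand of (\ref{exch}) pulls back to the contribution of the
corresponding piece of $G$ to (\ref{onF}). This is zero if the piece is empty. So
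(\ref{onF}) is the statement we needed.
\end{proof}

\subsection{} What remains is a cancellation of Euler classes.

\begin{theorem}\label{mainthm}
The operations $m$, $Y^\vee$ and $S(z)$ make $\HH^\cdot(X)$ a braided super
vertex bialgebra. That is, (\ref{bialg}) and (\ref{units}) hold, and each
component of the right side of (\ref{bialg}) converges.
\end{theorem}

\begin{proof}
Write $a(E)$ for the pullback of $a$ along the map to $X$ given by a family $E$.
Take $u=q^*(a\otimes b)$ in Proposition \ref{exchange}, so that
$$\oplus_z^*u\ =\ a(LA_1\oplus A_2)\cdot b(LB_1\oplus B_2).$$
Multiply (\ref{exch}) by $e_-(E_1,E_2)$. This preserves convergence, because the
summands have a common degree and so their powers of $z$ have a common upper
bound. The left side becomes the $(\gamma_1,\gamma_2)$ component of
$Y^\vee(m(a\otimes b))$. On the right we use the projection formula and
$$(p\times p)^*e_-(E_1,E_2)\ =\
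e_-(A_1,A_2)\,e_-(B_1,B_2)\,e_-(B_1,A_2)\,e_-(A_1,B_2).$$
The last factor cancels against the denominator. We are left with
$\sum_I(p\times p)_*$ applied to
$$\frac{e_-(B_1,A_2)}{e_+(A_2,B_1)}\cdot
\Big(e_-(A_1,A_2)\,a(LA_1\oplus A_2)\Big)\cdot
\Big(e_-(B_1,B_2)\,b(LB_1\oplus B_2)\Big).$$
The three factors are $S(z)$ at $(B_1,A_2)$, then $Y^\vee(a)$ at $(A_1,A_2)$,
then $Y^\vee(b)$ at $(B_1,B_2)$. Since $q\times q=(A_1,B_1,A_2,B_2)$, their
product is
$$(q\times q)^*\Big(S_{23}(z)\,\sigma_{23}
\big(Y^\vee(a)\otimes Y^\vee(b)\big)\Big).$$
Finally $(p\times p)_*(q\times q)^*=m\otimes m$, with no sign because $m$ has
even degree. This proves (\ref{bialg}).

The identities (\ref{units}) hold because $X_0$ and $\Ext_{0,0}$ are points,
$\theta(0,0)=0$, and $\alpha+\beta=0$ forces $\alpha=\beta=0$.
\end{proof}

\subsection{Orientations} Like the proof in \cite{La}, the above takes the
orientations to be trivial. Other signs follow formally. Grade $\HH^\cdot(X)$ by
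class and cohomological parity. Let $\eta$ be a normalised $2$-cocycle on the
monoid of these degrees, with values $\pm1$. It acts as an involution of
$\HH^\cdot(X)\otimes\HH^\cdot(X)$.

Joyce's sign, which is $(-1)^{i\chi(\beta,\beta)}\varepsilon_{\alpha,\beta}$ on
$\HH^i(X_\alpha)\otimes\HH^\cdot(X_\beta)$, is of this form. Indeed, an
orientation $\varepsilon$ is a normalised cocycle. The other factor is trivial
for a quiver, where the cohomology is even. For a curve it is bimultiplicative,
since $\chi(\beta,\beta)\equiv(1-g)\,\mathrm{rk}\,\beta$ modulo $2$.

\begin{cor}
The identities (\ref{bialg}) and (\ref{units}) remain true if $m$, $Y^\vee$ and
$S(z)\sigma$ are replaced by $m\eta$, $\eta Y^\vee$ and $\eta S(z)\sigma\eta$.
\end{cor}

\begin{proof}
Normalisation gives (\ref{units}). Conjugating (\ref{bialg}) by $\eta$ gives
$$(\eta Y^\vee)(m\eta)\ =\ (m\eta\otimes m\eta)\circ
\kappa\,S_{23}(z)\sigma_{23}\,\kappa\circ(\eta Y^\vee\otimes\eta Y^\vee),$$
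where $\kappa$ acts in degrees $(x_1,x_2,x_3,x_4)$ by the sign
$\eta(x_1,x_2)\,\eta(x_3,x_4)\,\eta(x_1+x_2,x_3+x_4)$. By the cocycle identity
this sign equals
$$\eta(x_2,x_3)\,\eta(x_1,x_2+x_3)\,\eta(x_1+x_2+x_3,x_4).$$
The operator $S_{23}(z)\sigma_{23}$ preserves $x_1$, $x_2+x_3$ and $x_4$. So the
last two factors commute with it and cancel.
\end{proof}

\subsubsection{} In general the product must be twisted along with the
coproduct; compare \cite{JKL}. For instance, let $\alpha,\beta$ be the classes of
the simple representations of the quiver with two vertices and no arrows. If $m$
is left untwisted, the $(\alpha,\beta)$ component of (\ref{bialg}) forces
$\varepsilon_{\alpha,\beta}=1$.

\appendix

\section{Spaces and cohomology}\label{spaces}

\subsection{} We only take cohomology of smooth Artin stacks, locally of finite
type. We write $\HH^\cdot_\T(Z)=\HH^\cdot(Z/\T)$ and suppress Tate twists. Besides
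the K\"unneth formula, Mayer-Vietoris and Chern classes, we use the following
standard properties.
\begin{enumerate}
\item $\HH^\cdot(\BT\times Z)=\HH^\cdot(Z)[z]$, and pullback to the total space
of a vector bundle is an isomorphism.
\item Restriction to the complement of a closed substack of codimension at least
$c$ is injective on $\HH^j$ for $j<2c$.
\item A proper representable map of relative dimension $d$ has a pushforward of
degree $-2d$. It is functorial, satisfies the projection formula, and commutes
with external products and smooth base change.
\item Let $i$ be a closed embedding of smooth stacks, with normal bundle $N$. The
image of $i_*$ is the kernel of restriction to the complement (the Gysin
sequence), and $i^*i_*$ is multiplication by $e(N)$.
\end{enumerate}

\subsection{} In \cite{La}, $X$ and $\Ext$ are derived stacks and $p_*$ is
defined by a virtual fundamental class. Both stacks are smooth, so they are
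classical, and that pushforward is the usual one in (3).

\end{document}
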